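\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\vr}{\leqslant_{vr}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\gate}{\mathfrak{g}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spr}{sp}
\newcommand{\rspr}{\spr^{rel}}

\title[Virtual retractions in finite extensions]{Virtual joins and virtual retractions in finite extensions of relatively hyperbolic groups}
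\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group has property (LR) if each of its finitely generated subgroups is a retract of a finite index subgroup. This property need not pass to finite index supergroups.

Let $G$ be hyperbolic relative to subgroups that are virtually abelian or, more generally, virtually direct products of free and abelian groups. Assume that some finite index subgroup of $G$ acts geometrically on a CAT($0$) cube complex. We show that a finitely generated subgroup of $G$ is a virtual retract if and only if it is relatively quasiconvex. This proves Minasyan's conjecture that finite index supergroups of limit groups have (LR), and it proves the virtually special case of his corresponding conjecture for hyperbolic groups. The main step is to realise $G$, which may have no cocompact cubulation, as a retract of a virtual join that has one.
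\end{abstract}

\keywords{Virtual retracts, property (LR), virtual joins, limit groups, relatively hyperbolic groups, CAT(0) cube complexes}
\subjclass[2020]{20F67, 20F65, 20E26}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A subgroup $Q$ of a group $G$ is a \emph{virtual retract}, written $Q \vr G$, if there are a finite index subgroup $K \leqslant_f G$ containing $Q$ and a homomorphism $K \to Q$ that is the identity on $Q$. Following Long and Reid \cite{LR}, we say that $G$ has \emph{property (LR)} if all of its finitely generated subgroups are virtual retracts. Virtual retracts of a finitely generated residually finite group are undistorted and separable, so (LR) is a strong form of subgroup separability.

Separability of subgroups is inherited by finite index supergroups. Property (LR) is not, as Minasyan showed in \cite{Min1}. The difficulty is one of symmetry. If $G_0 \lhd_f G$ and $Q \leqslant G$, then a virtual retraction of $G_0$ onto $Q \cap G_0$ has no reason to commute with conjugation by $Q$. Retractions onto an abelian group can be averaged to make them equivariant, but retractions onto a non-abelian group cannot.

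\subsection{Virtual retractions in finite extensions}
Many groups are known to have plenty of virtual retracts:
\begin{itemize}
\item free groups have (LR) by M.~Hall's theorem \cite{Hall}, surface groups by the work of Scott \cite{Scott}, and limit groups by a theorem of Wilton \cite{Wilton};
\item Haglund and Wise \cite{HW} proved that quasiconvex subgroups of hyperbolic compact special groups are virtual retracts;
\item Chesebro, DeBlois and Wilton \cite{CDW} extended this to relatively quasiconvex subgroups of compact special groups that are hyperbolic relative to abelian subgroups.
\end{itemize}
Much less is known about finite extensions of these groups. Even for virtually free groups, (LR) was established only recently, by Minasyan \cite{Min2}. He deduced the same property for the following class.

\begin{definition}[The class $\V$]
We write $\V$ for the class of groups that have a finite index subgroup isomorphic to $F \times \Z^k$, where $F$ is a finitely generated (possibly trivial) free group and $k \ge 0$.
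\end{definition}

In the introduction of \cite{Min2} he proposed two further steps.

\begin{conjecture}[Minasyan]\label{conj}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a hyperbolic group has (LR) then so do its finite index supergroups.
\item Every finite index supergroup of a limit group has (LR).
\end{enumerate}
\end{conjecture}

We call a group \emph{cubulated} if it acts geometrically (that is, properly and cocompactly) on a CAT($0$) cube complex. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group hyperbolic relative to a finite collection of subgroups from $\V$. Suppose that some finite index subgroup of $G$ is cubulated. Then the following are equivalent for a finitely generated subgroup $Q \leqslant G$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q$ is relatively quasiconvex in $G$;
\item $Q$ is undistorted in $G$;
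\item $Q$ is a virtual retract of $G$.
\end{enumerate}
\end{theorem}

The group $G$ may have torsion, and it is not assumed to act on the cube complex. The hypotheses of the theorem and condition (ii) are insensitive to finite index, which gives the next statement.

\begin{corollary}\label{cor:comm}
Suppose that $G$ satisfies the hypotheses of Theorem~\ref{thm:main} and has (LR). Then every finite index supergroup of $G$ has (LR).
\end{corollary}

This proves part (b) of Conjecture~\ref{conj}, and it proves part (a) for virtually compact special groups. We do not settle part (a) in full. It would follow if every hyperbolic group with (LR) were virtually compact special, but we do not know whether this is so.

\subsection{Virtual joins}
Our method has a parallel in the work of Minasyan and Mineh \cite{MM} on products of subgroups. The join of two relatively quasiconvex subgroups can be badly behaved. They use the profinite topology to pick finite index subgroups satisfying suitable metric conditions, show that the resulting \emph{virtual join} is well behaved, and read off properties of the original subgroups from it. Their joins allow the two factors to meet a parabolic subgroup in unrelated directions.

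In our joins the second factor is chosen to supply exactly the parabolic directions that the first factor lacks. The first factor is kept whole and the second is taken to be deep. The join then acts cocompactly on a convex subcomplex, and it retracts onto the first factor. We do this twice: once inside the ambient group, and once outside it, to repair the ambient group itself.

The repair cannot be avoided. The Euclidean triangle group $T$ of type $(3,3,3)$ is not cubulated \cite{Hagen}, and hence neither is $T*\Z$ (by Theorem~\ref{thm:core} below). Yet $T*\Z$ is a finite index supergroup of a limit group.

\begin{theorem}\label{thm:join}
Let $G$ be a finitely generated group hyperbolic relative to a finite collection $\{H_\nu \mid \nu \in \Nu\}$ of subgroups from $\V$, and suppose that some finite index subgroup of $G$ is cubulated. Then there are finitely generated free abelian groups $C_\nu$ and semidirect products $H_\nu^+=C_\nu \rtimes H_\nu \in \V$ such that the group $G^+$, obtained by amalgamating $G$ with each $H_\nu^+$ along $H_\nu$, is cubulated.

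The group $G^+$ is hyperbolic relative to $\{H_\nu^+ \mid \nu \in \Nu\}$ and retracts onto $G$.
\end{theorem}

\section{Applications}
\subsection{Kleinian groups}
Virtual retractions onto geometrically finite subgroups were one of the main themes of \cite{LR}. We can now describe the virtual retracts of every lattice in dimension $3$, including lattices with torsion.

\begin{corollary}
Let $G$ be a lattice in $\mathrm{Isom}(\mathbb{H}^3)$. A subgroup of $G$ is a virtual retract if and only if it is geometrically finite.
\end{corollary}

\begin{proof}
The lattice $G$ is hyperbolic relative to its cusp subgroups, which are virtually abelian. It is virtually cubulated, by \cite{BW} in the uniform case and by \cite[Chapter~17]{Wise} otherwise. Its geometrically finite subgroups are its relatively quasiconvex subgroups \cite[Corollary~1.6]{Hruska}. Such subgroups are finitely generated, as are virtual retracts, so Theorem~\ref{thm:main} applies.
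\end{proof}

\subsection{Property (LR)}
A group is \emph{balanced} if, for every element $g$ of infinite order, $g^m$ can be conjugate to $g^n$ only when $|m|=|n|$. In an unbalanced finitely generated group some cyclic subgroup is distorted, so this condition is necessary for (LR).

\begin{theorem}\label{thm:examples}
The following groups, and all of their finite index supergroups, have (LR):
\begin{enumerate}[label=\textup{(\roman*)}]
\item limit groups;
\item locally quasiconvex hyperbolic groups that are virtually compact special;
\item balanced fundamental groups of finite graphs of finitely generated virtually free groups with two-ended edge groups.
\end{enumerate}
\end{theorem}

Finitely generated one-relator groups with torsion are hyperbolic and virtually compact special \cite{Wise}. It is observed in \cite{Min2} that Conjecture~\ref{conj}(a) would give (LR) for these groups, and Corollary~\ref{cor:comm} supplies the case that is needed.

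\section{Plan of the paper}
Part~\ref{part:background} collects the results that we quote. Part~\ref{part:join} proves Theorem~\ref{thm:join}. A cubulation of $G_0 \lhd_f G$ induces an action of $G$ on a product of cube complexes. In Sections~\ref{sec:induced} and~\ref{sec:periph} we show that taking medians in this product leads away from the diagonal only in abelian directions belonging to peripheral subgroups. In Section~\ref{sec:closing} we adjoin deep lattices of translations in these directions.

Part~\ref{part:retract} proves Theorem~\ref{thm:main}. Section~\ref{sec:convex} constructs virtual retractions onto convex cocompact subgroups, and Section~\ref{sec:full} uses virtual joins to reduce to this case. Theorem~\ref{thm:examples} is proved in Section~\ref{sec:examples}.

Several ingredients have predecessors. The complex built in Section~\ref{sec:closing} is sparse in the sense of Hruska and Wise \cite{HrW}, and the idea of closing up its ends appears in Wise's book \cite{Wise} and, for crystallographic groups, in Hagen's paper \cite{Hagen}. Wise also showed that a virtually cubulated hyperbolic group is cubulated \cite{Wise}, so the new content of Theorem~\ref{thm:join} lies in the relative case. Section~\ref{sec:convex} is an equivariant form of the canonical retraction of Haglund and Wise \cite{HW} (compare Haglund \cite{Haglund}), phrased in terms of Shepherd's imitator \cite{Shep}. Section~\ref{sec:full} follows Manning and Mart\'inez-Pedroza \cite{MMP}, \cite{CDW} and \cite[Section~13]{MM}.

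\part{Background}\label{part:background}

\section{Preliminaries}
\subsection{Virtual retracts}
The following facts are elementary: see \cite{Min1}.

\begin{lemma}\label{lem:vr}
Let $Q \leqslant R \leqslant G$ be groups.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Q \vr G$ then $Q \vr R$. If $Q \vr R$ and $R \vr G$ then $Q \vr G$.
\item If $G$ is finitely generated and $Q \vr G$ then $Q$ is finitely generated and undistorted.
\item If $G$ is residually finite and $Q \vr G$ then $Q$ is separable.
\end{enumerate}
\end{lemma}

A finitely generated subgroup of $F \times \Z^k$ is a central extension of a free group, so it is again a product of this form. Thus $\V$ is closed under commensurability and under taking finitely generated subgroups. Groups in $\V$ are residually finite, and we will use two deeper properties.

\begin{theorem}\label{thm:V}
Every group in $\V$ has (LR) \cite[Corollary~1.5]{Min2}. In $F \times \Z^k$ the product of two finitely generated subgroups is separable \cite{GR,Mineh}.
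\end{theorem}

For virtually abelian groups, which are all that Conjecture~\ref{conj}(b) requires, the first statement is already in \cite{Min1} and the second is needed only for $\Z^k$.

\subsection{Cube complexes}
We equip the vertex set of a CAT($0$) cube complex $X$ with the edge path metric, and regard halfspaces as sets of vertices. The \emph{median} $m(x,y,z)$ is the unique vertex lying on a geodesic between each pair of $x,y,z$. A halfspace contains $m(x,y,z)$ exactly when it contains at least two of $x,y,z$. The median is $1$-Lipschitz in each variable.

If $Y \subseteq X$ is a convex subcomplex, the nearest point projection $\gate\colon X^{(0)} \to Y^{(0)}$ is called the \emph{gate map}. It is $1$-Lipschitz and preserves medians. Each vertex outside $Y$ lies in a halfspace disjoint from $Y$.

A \emph{subalgebra} is a set of vertices closed under medians. For a set $S$ of vertices we write $\mu(S)=\{m(x,y,z) \mid x,y,z \in S\} \supseteq S$, and we let $\langle S \rangle$ be the subalgebra generated by $S$. We say that $S$ is \emph{connected} if it spans a connected subgraph. The next lemma is known (see \cite{Fior} for a more general form of (a)), and we include the short proof.

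\begin{lemma}\label{lem:hull}
Let $X$ be a CAT($0$) cube complex in which each vertex has valence at most $k$, and let $S$ be a non-empty set of vertices.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\langle S \rangle=\mu^k(S)$.
\item If $S$ is connected then $\langle S \rangle$ spans a CAT($0$) subcomplex whose $1$-skeleton is isometrically embedded in that of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S^*$ be the set of vertices $v$ such that any two halfspaces containing $v$ have a common point in $S$. Two halfspaces containing $m(x,y,z)$ both contain one of $x,y,z$. Hence $S^*$ is a subalgebra, and $\langle S \rangle \subseteq S^*$.

Let $v \in S^*$. Then $\{v\}$ is the intersection of the halfspaces that contain $v$ and are dual to edges at $v$, and there are at most $k$ of these. By induction on $j$, any $j+2$ of them have a common point in $\mu^j(S)$: single out three of the halfspaces, omit each in turn, and take the median of the three resulting points. Thus $v \in \mu^k(S)$.

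(b) If $S$ is connected then so is $\mu(S)$, by the Lipschitz property. Hence $M=\langle S \rangle$ is connected. For distinct $x,y \in M$, the map $z \mapsto m(x,y,z)$ takes a path in $M$ from $x$ to $y$ to a path in $M$ whose vertices lie on geodesics from $x$ to $y$. So $x$ has a neighbour in $M$ that is closer to $y$, and it follows that $M$ spans an isometric subgraph. This subgraph is a median graph, and filling in its cubes gives a CAT($0$) complex \cite{Chepoi}.
\end{proof}

We will not distinguish a connected subalgebra from the subcomplex it spans. An action on a CAT($0$) cube complex is \emph{virtually special} if a finite index subgroup acts freely with special quotient.

\section{Relatively hyperbolic groups}
In this section $G$ is a finitely generated group hyperbolic relative to a finite collection $\{H_\nu \mid \nu \in \Nu\}$. Finite peripheral subgroups can be discarded, so throughout the paper we assume that each $H_\nu$ is infinite. The conjugates of the $H_\nu$ are the \emph{maximal parabolic subgroups}. Each is its own normaliser, and distinct ones have finite intersection.

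\subsection{Projections}
Let $d$ be a word metric on $G$ and let $d^{rel}$ be the metric of the relative Cayley graph, which is hyperbolic. To a maximal parabolic subgroup $P=gH_\nu g^{-1}$ we associate the coset $U_P=gH_\nu$ and a $d$-nearest point projection $\pi_P\colon G \to U_P$.

\begin{lemma}[{\cite[Section~1 and Theorem~0.1]{Sisto}, \cite[Theorem~1.12]{DS}}]\label{lem:proj}
For every $\lambda \ge 1$ there is $D \ge 0$ such that the following hold for all maximal parabolic subgroups $P \ne P'$, all $x,y \in G$ and every $(\lambda,\lambda)$-quasigeodesic $q$ in $(G,d)$ from $x$ to $y$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $d(\pi_P(x),\pi_P(y)) \le D\,d(x,y)+D$ and $\diam \pi_P(U_{P'}) \le D$;
\item if $d(y,U_P) \le \lambda$ then $q$ passes within $D$ of $\pi_P(x)$;
\item if $d(\pi_P(x),\pi_P(y)) \ge D$ then $q$ passes within $D$ of $U_P$;
\item $q$ lies within $d^{rel}$-distance $D$ of any $d^{rel}$-geodesic from $x$ to $y$.
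\end{enumerate}
Moreover:
\begin{enumerate}[label=\textup{(\arabic*)},resume]
\item for every $L$ there is $R$ such that $d(x,y) \le R$ whenever $d^{rel}(x,y) \le L$ and $d(\pi_P(x),\pi_P(y)) \le L$ for all $P$.
\end{enumerate}
\end{lemma}

\subsection{Relatively quasiconvex subgroups}
\begin{theorem}[{\cite[Theorems~1.4, 1.5 and 9.1]{Hruska}}]\label{thm:hruska}
Let $Q \leqslant G$ be finitely generated.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Q$ is undistorted then it is relatively quasiconvex.
\item Suppose that $Q$ is relatively quasiconvex. Then the maximal parabolic subgroups $P$ with $Q \cap P$ infinite form finitely many $Q$-conjugacy classes, and $Q$ is hyperbolic relative to representatives of these intersections. In particular, the intersections are finitely generated. If each $Q \cap P$ is undistorted in $P$ then $Q$ is undistorted in $G$.
\end{enumerate}
\end{theorem}

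\begin{theorem}[{\cite[Theorem~1.1]{MP}}]\label{thm:MP}
Let $Q \leqslant G$ be relatively quasiconvex, let $P$ be a maximal parabolic subgroup and put $S=Q \cap P$. There is $c \ge 0$ with the following property. If $S \leqslant K \leqslant P$ and all elements of $K \setminus S$ have word length at least $c$, then $J=\langle Q,K \rangle$ is relatively quasiconvex and is naturally isomorphic to $Q *_S K$. Furthermore, the intersection of $J$ with any maximal parabolic subgroup is conjugate in $J$ to a subgroup of $Q$ or of $K$.
\end{theorem}

A subgroup is \emph{full} if its intersection with each maximal parabolic subgroup $P$ is finite or has finite index in $P$.

\begin{theorem}[{\cite[Theorem~1.1]{SW}}]\label{thm:core}
Suppose that $G$ acts geometrically on a CAT($0$) cube complex $X$ and that $Q \leqslant G$ is full and relatively quasiconvex. Then every compact subset of $X$ lies in a convex subcomplex on which $Q$ acts cocompactly.
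\end{theorem}

\begin{theorem}\label{thm:special}
If $H_\nu \in \V$ for all $\nu \in \Nu$, then every geometric action of $G$ on a CAT($0$) cube complex is virtually special.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:core}, each $H_\nu$ acts cocompactly on a convex subcomplex. Oreg\'on-Reyes \cite[Theorem~1.2]{OR} proved that the action of $G$ is virtually special provided these peripheral actions are (see also Groves and Manning \cite{GM}). A finite index subgroup $F \times \Z^k$ of $H_\nu$ acts freely, with finitely generated hyperplane stabilisers. By Theorem~\ref{thm:V} these stabilisers and their double cosets are separable, so the criterion of Haglund and Wise \cite[Theorem~9.19]{HW} applies.
\end{proof}

\part{Cubulating a virtual join}\label{part:join}

\section{The induced action}\label{sec:induced}
\begin{convention}\label{conv}
Throughout Part~\ref{part:join}, $G$ and $\{H_\nu \mid \nu \in \Nu\}$ are as in Theorem~\ref{thm:join}. We fix $G_0 \lhd_f G$ acting geometrically on a CAT($0$) cube complex $X$, and set $I=G/G_0$. The letters $P,P'$ denote maximal parabolic subgroups of $G$. A quantity is \emph{bounded} if it has a bound independent of $P$, $P'$, $i \in I$ and the vertices under consideration.
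\end{convention}

The space $G \times_{G_0} X$ is a disjoint union of copies $X_i$ of $X$, indexed by $i \in I$. The group $G$ acts on it properly and cocompactly, with $gX_i=X_{gi}$, and $G_0$ acts geometrically on each $X_i$. We obtain a proper action of $G$ on the CAT($0$) cube complex
\[
\bX=\prod_{i \in I} X_i, \qquad (g\bx)_{gi}=gx_i \ \text{ for } \bx=(x_i)_{i \in I}.
\]
Its valence is bounded, and its medians are computed coordinatewise.

Choose a finite set $V$ of vertices of $\bigsqcup_i X_i$ meeting every $G$-orbit of vertices, and put $\theta(x)=\{g \in G \mid x \in gV\}$. These sets are non-empty, have bounded diameter and satisfy $\theta(gx)=g\theta(x)$. By the \v{S}varc--Milnor lemma, $\theta$ defines a quasi-isometry from each $X_i$ to $(G,d)$.

\begin{lemma}\label{lem:cores}
There are convex subcomplexes $Y_{P,i} \subseteq X_i$, with $gY_{P,i}=Y_{gPg^{-1},gi}$ for all $g \in G$, such that $P \cap G_0$ acts cocompactly on $Y_{P,i}$ and the following quantities are bounded, where $\gate$ is the gate map to $Y_{P,i}$:
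\begin{enumerate}[label=\textup{(\alph*)}]
\item the Hausdorff distance between $\theta(Y_{P,i})$ and $U_P$;
\item the diameter of $\theta(\gate(x)) \cup \pi_P(\theta(x))$, for a vertex $x \in X_i$;
\item the diameter of $\gate(\mathfrak h)$, for a halfspace $\mathfrak h$ of $X_i$ disjoint from $Y_{P,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Geodesics of $X_i$ map under $\theta$ to uniform quasigeodesics. Let $D$ be the corresponding constant from Lemma~\ref{lem:proj}, and let $E_{P,i}$ be the set of vertices $x \in X_i$ such that $\theta(x)$ comes within $D$ of $U_P$. This set is a finite union of orbits of $P \cap G_0$, which is a maximal parabolic subgroup of $G_0$. By Theorem~\ref{thm:core}, it lies in a convex subcomplex $Y_{P,i}$ on which $P \cap G_0$ acts cocompactly.

There are finitely many $G$-orbits of pairs $(P,i)$, and the stabiliser of $(P,i)$ is $P \cap G_0$. So the choices can be made equivariantly, and (a) follows.

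By Lemma~\ref{lem:proj}(2), a geodesic from $x$ to $\gate(x)$ contains a vertex $z$ with $\theta(z)$ boundedly close to $\pi_P(\theta(x))$. By (a), $z$ is boundedly close to $Y_{P,i}$, and hence to $\gate(z)=\gate(x)$. This proves (b).

Two vertices of $\mathfrak h$ are joined by a geodesic in $\mathfrak h$, which avoids $E_{P,i}$. Thus (c) follows from Lemma~\ref{lem:proj}(3) and (b).
\end{proof}

\begin{notation}
Let $\bY_P=\prod_i Y_{P,i}$. This is a $P$-invariant convex subcomplex of $\bX$, and its gate map $\gate_P$ is computed coordinatewise. For a vertex $\bx \in \bX$ put $\Theta(\bx)=\bigcup_i \theta(x_i)$. We measure the distance from $\bx$ to the diagonal by its \emph{spreads}
\[
\spr(\bx)=\diam_d \Theta(\bx), \qquad \rspr(\bx)=\diam_{d^{rel}} \Theta(\bx), \qquad \spr_P(\bx)=\spr(\gate_P(\bx)).
\]
\end{notation}

\begin{lemma}\label{lem:spread}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
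\item The function $\spr$ is $G$-invariant. For each $r$, the vertices with $\spr \le r$ form finitely many $G$-orbits, and those in $\bY_P$ form finitely many $P$-orbits.
\item The functions $\spr$ and $\spr_P$ change by a bounded amount along each edge.
\item The functions $\rspr$ and $\spr_P$ are bounded on $\bY_{P'}$ for $P' \ne P$, and $\rspr$ is bounded on $\bY_P$. Both are bounded on each set $\{\spr \le r\}$, in terms of $r$.
\item For every $L$ there is $R$ such that $\spr(\bx) \le R$ whenever $\rspr(\bx) \le L$ and $\spr_P(\bx) \le L$ for all $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), translate one coordinate of $\bx$ into a fixed finite set, using $G_0$ or $P \cap G_0$ respectively. The bound on the spread leaves finitely many possibilities for the other coordinates. Claim (b) holds because $\theta$ is coarsely Lipschitz and $\gate_P$ is $1$-Lipschitz.

By Lemma~\ref{lem:cores}(b), $\spr_P(\bx)$ differs from $\diam \pi_P(\Theta(\bx))$ by a bounded amount. Hence (c) follows from Lemmas~\ref{lem:cores}(a) and~\ref{lem:proj}(1), and (d) follows from Lemma~\ref{lem:proj}(5).
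\end{proof}

Let $\Omega_r$ be the set of vertices $\bx \in \bX$ such that $\rspr(\bx) \le r$ and, for every $P$,
\[
\text{either } \bx \in \bY_P \quad \text{or} \quad \spr_P(\bx) \le r.
\]
The point of the next lemma is that the constant $r$ grows, but the subcomplexes $\bY_P$ stay the same.

\begin{lemma}[Medians stay near the diagonal]\label{lem:median}
For every $r$ there is $r'$ such that $\mu(\Omega_r) \subseteq \Omega_{r'}$.
\end{lemma}

\begin{proof}
Let $\bx,\by,\bz \in \Omega_r$ and $\bm=m(\bx,\by,\bz)$. In this proof bounds may depend on $r$.

By Lemma~\ref{lem:proj}(4), $\theta(m_i)$ is boundedly $d^{rel}$-close to all three sides of a $d^{rel}$-geodesic triangle with vertices in $\theta(x_i)$, $\theta(y_i)$ and $\theta(z_i)$. As $i$ varies, each vertex of this triangle moves by at most $r$. Since $d^{rel}$ is hyperbolic, $\rspr(\bm)$ is bounded.

Suppose that $\bm \notin \bY_P$. Then, for some $j \in I$, the vertex $m_j$ lies in a halfspace $\mathfrak h$ of $X_j$ disjoint from $Y_{P,j}$. This halfspace contains two of $x_j,y_j,z_j$, say $x_j$ and $y_j$. In particular $\bx,\by \notin \bY_P$, so $\spr_P(\bx) \le r$ and $\spr_P(\by) \le r$.

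By Lemma~\ref{lem:cores}(c), the $j$th coordinates of $\gate_P(\bx)$ and $\gate_P(\by)$ are boundedly close. Therefore $\Theta(\gate_P(\bx)) \cup \Theta(\gate_P(\by))$ has bounded diameter, and so $\gate_P(\bx)$ and $\gate_P(\by)$ are boundedly close in every coordinate. The vertex $\gate_P(\bm)$ lies on a geodesic between them. Hence $\spr_P(\bm)$ is bounded, by Lemma~\ref{lem:spread}(b).
\end{proof}

\section{Peripheral subalgebras}\label{sec:periph}
In this section we fix $P$ and construct the abelian group that is to be joined to it.

\begin{proposition}\label{prop:periph}
For every $r$ there are a connected $P$-invariant subalgebra $M_P \subseteq \bY_P$, a finitely generated free abelian group $C$ and a semidirect product $C \rtimes P \in \V$ such that
\begin{itemize}
\item $M_P$ contains every vertex $\bx \in \bY_P$ with $\spr(\bx) \le r$;
\item the action of $P$ on $M_P$ extends to a geometric action of $C \rtimes P$.
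\end{itemize}
\end{proposition}

\begin{proof}
Choose $L \lhd_f P$ contained in $G_0$ and of the form $L=F \times A$, where $A$ is free abelian and $F$ is either trivial or non-abelian free. Then $A$ is the centre of $L$, so it is normal in $P$.

\medskip\noindent
\underline{\emph{Step 1:}} the group $C$.

The group $B=A^I$ acts on $\bY_P$ coordinatewise. Let $P$ act on $B$ by $(p\cdot b)_{pi}=pb_ip^{-1}$. Then $B \rtimes P$ acts on $\bY_P$, and the diagonal element $(a,\dots,a) \in B$ acts in the same way as $a \in P$. Put
\[
C=\Big\{b \in B \;\Big|\; \prod_{i \in I} b_i=1\Big\}.
\]
This subgroup is $P$-invariant, it meets the diagonal trivially, and together with the diagonal it generates a finite index subgroup of $B$. Since $L$ acts trivially on $B$, we have $C \times L \leqslant_f C \rtimes P$, so $C \rtimes P \in \V$.

The group $C \times L$ acts on $\bY_P$ through the injective homomorphism $(b,l) \mapsto (b_il)_{i}$ to $L^I$. As $L^I$ acts properly, so does $C \rtimes P$. Moreover, each orbit of $B \rtimes P$ is a finite union of orbits of $C \rtimes P$.

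If $F$ is trivial then $B$ acts cocompactly on $\bY_P$, and we can take $M_P=\bY_P$. From now on we assume that $F$ is non-abelian.

\medskip\noindent
\underline{\emph{Step 2:}} each finite subset of $Y_{P,i}$ lies in a convex subcomplex on which $A$ acts cocompactly.

Let $f_1,f_2$ be distinct members of a basis of $F$. The groups $\langle f_j \rangle \times A$ are abelian subgroups of the largest possible rank in $L$, which acts geometrically on $Y_{P,i}$. By the cubical flat torus theorem \cite{WW}, each of them acts cocompactly on a convex subcomplex. The convex hull of a metric neighbourhood of a convex subcomplex lies within finite distance of it, so we may assume that both subcomplexes contain the given finite set. Their intersection is convex, and $A=(\langle f_1 \rangle \times A) \cap (\langle f_2 \rangle \times A)$ acts on it cocompactly, by \cite[Proposition~9.4]{Hruska}.

\medskip\noindent
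\underline{\emph{Step 3:}} projecting to $P/A$.

Fix a word metric on the virtually free group $P/A$, and a finite set $W$ meeting every $P$-orbit of vertices of $\bigsqcup_i Y_{P,i}$. Put $\tau(x)=\{pA \mid x \in pW\} \subseteq P/A$. The map $\tau$ is $P$-equivariant, constant on $A$-orbits and coarsely Lipschitz on each $Y_{P,i}$.

Up to translation by $L$, the preimages in $Y_{P,i}$ of subsets of $P/A$ of diameter at most $s$ all lie in one finite union of $A$-orbits. Step~2 therefore gives the following.
\begin{equation}\label{eq:tau}
\parbox{0.85\textwidth}{For every $s$ there is $s'$ such that, if the endpoints of a geodesic in $Y_{P,i}$ have $\tau$-images within $s$ of each other, then the $\tau$-image of the whole geodesic has diameter at most $s'$.}
\end{equation}

It follows that the $\tau$-image of any geodesic $\gamma$ in $Y_{P,i}$ stays boundedly close to a geodesic between the images of its endpoints. To see this, replace $P/A$ by a quasi-isometric tree. Given a vertex $z \in \gamma$, let $v$ be the projection of $\tau(z)$ to the segment joining the images of the endpoints. The image of $\gamma$ passes boundedly close to $v$ both before and after $z$. So $\tau(z)$ is boundedly close to $v$, by \eqref{eq:tau}.

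\medskip\noindent
\underline{\emph{Step 4:}} the subalgebra $M_P$.

Let $\Delta_s$ be the set of vertices $\bx \in \bY_P$ such that $\bigcup_i \tau(x_i)$ has diameter at most $s$. It is invariant under $B \rtimes P$. It consists of finitely many orbits: after translating by $P$ we may assume that $\bigcup_i \tau(x_i)$ contains the identity, and then each $x_i$ lies in one of finitely many $A$-orbits.

By Step~3, $\tau(m(x_i,y_i,z_i))$ is boundedly close to all three sides of a geodesic triangle on $\tau(x_i)$, $\tau(y_i)$, $\tau(z_i)$. Since $P/A$ is hyperbolic, for every $s$ there is $s''$ with $\mu(\Delta_s) \subseteq \Delta_{s''}$.

The group $B \rtimes P$ is finitely generated and $\bY_P$ is connected. Hence, by Lemma~\ref{lem:spread}(a), there is a non-empty connected set $S \subseteq \bY_P$, consisting of finitely many $(B \rtimes P)$-orbits, that contains all vertices of $\bY_P$ with $\spr \le r$. Then $S \subseteq \Delta_s$ for some $s$. By Lemma~\ref{lem:hull}, $M_P=\langle S \rangle$ is connected and lies in some $\Delta_t$. It is $(B \rtimes P)$-invariant, so $C \rtimes P$ acts on it cocompactly.
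\end{proof}

\section{Closing up the cusps}\label{sec:closing}
We first assemble the peripheral subalgebras into a complex for $G$.

\begin{proposition}\label{prop:sparse}
The group $G$ acts properly on a locally finite CAT($0$) cube complex $M$, which has convex subcomplexes $M_P$, with $gM_P=M_{gPg^{-1}}$, and a $G$-invariant set of vertices $K$ satisfying the following conditions:
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $K$ consists of finitely many $G$-orbits, and $K \cap M_P$ consists of finitely many $P$-orbits;
\item each vertex $x \notin K$ belongs to $M_P$ for exactly one $P$, and this $M_P$ contains every cube of $M$ containing $x$;
\item for each $P$, the action of $P$ on $M_P$ extends to a geometric action of a group $C \rtimes P \in \V$, where $C$ is finitely generated free abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a non-empty connected set $\Xi$ of vertices of $\bX$ that consists of finitely many $G$-orbits and meets every $\bY_P$. By Lemma~\ref{lem:spread}(c), there is $r_0$ such that $\Xi \cup \bigcup_P \bY_P \subseteq \Omega_{r_0}$ and
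\begin{equation}\label{eq:r0}
\spr_P(\bx) \le r_0 \quad \text{for all } P \text{ and all } \bx \in \Xi \cup \bigcup_{P' \ne P} \bY_{P'}.
\end{equation}
Apply Proposition~\ref{prop:periph} to each $H_\nu$, with $r=r_0$, and translate to obtain $M_P$ for every $P$. This gives (M3).

Set $S=\Xi \cup \bigcup_P M_P$. By \eqref{eq:r0}, $\gate_P(S) \subseteq M_P$ for every $P$. In particular $\Xi$ meets each $M_P$, so $S$ is connected. By Lemma~\ref{lem:hull}, $M=\langle S \rangle$ is a $G$-invariant CAT($0$) subcomplex of $\bX$. As $\gate_P$ preserves medians and $M_P$ is a subalgebra, we have $\gate_P(M) \subseteq M_P$. Therefore
\[
M \cap \bY_P=M_P,
\]
and $M_P$ is convex in $M$.

By Lemmas~\ref{lem:hull}(a) and~\ref{lem:median}, $M \subseteq \Omega_r$ for some $r \ge r_0$. Let $c$ bound the change of $\spr_P$ along an edge, and let $R$ be given by Lemma~\ref{lem:spread}(d) for $L=r+c$. Put $K=\{\bx \in M^{(0)} \mid \spr(\bx) \le R\}$. Condition (M1) holds by Lemma~\ref{lem:spread}(a).

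If $\bx \in M^{(0)} \setminus K$, then $\spr_P(\bx)>r+c$ for some $P$. So $\bx$ and all its neighbours in $M$ have $\spr_P>r$, and they lie in $M \cap \bY_P=M_P$ by the definition of $\Omega_r$. By convexity, $M_P$ contains every cube of $M$ at $\bx$. Finally, \eqref{eq:r0} shows that $\bx \notin M_{P'}$ for $P' \ne P$. This proves (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Take $M$ and $K$ from Proposition~\ref{prop:sparse}, and write $M_\nu=M_{H_\nu}$ and $K_\nu=K \cap M_\nu$.

\medskip\noindent
\underline{\emph{Step 1:}} choosing finite index subgroups.

Fix $\nu$, let $C \rtimes H_\nu$ be the group from (M3), and write $K_\nu=H_\nu E$ with $E$ finite. By properness, the set $Z=\{u \in C \rtimes H_\nu \mid uE \cap E \ne \emptyset\}$ is finite. Let $C^n$ denote the subgroup of $n$th powers in $C$. The subgroup $H_\nu$ is the intersection of the finite index subgroups $C^n \rtimes H_\nu$, so we can choose $n$ with $(C^n \rtimes H_\nu) \cap Z \subseteq H_\nu$. Put $C_\nu=C^n$ and $H_\nu^+=C_\nu \rtimes H_\nu$. Then $H_\nu^+ \in \V$ acts geometrically on $M_\nu$, and
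\begin{equation}\label{eq:deep}
uK_\nu \cap K_\nu=\emptyset \quad \text{for all } u \in H_\nu^+ \setminus H_\nu.
\end{equation}
Indeed, if $uh_1E$ meets $h_2E$, with $h_1,h_2 \in H_\nu$, then $h_2^{-1}uh_1 \in Z \cap H_\nu^+ \subseteq H_\nu$.

Let $G^+$ be the amalgam in the statement of the theorem. Killing each $C_\nu$ defines a retraction $G^+ \to G$. By Dahmani's combination theorem \cite[Theorem~0.1]{Dahmani}, applied once for each $\nu$, the group $G^+$ is hyperbolic relative to $\{H_\nu^+ \mid \nu \in \Nu\}$.

\medskip\noindent
\underline{\emph{Step 2:}} the complex.

The Bass--Serre tree $\mathcal T$ of $G^+$ has \emph{central} vertices $gG$ and \emph{peripheral} vertices $gH_\nu^+$, for $g \in G^+$. Assign to them the spaces $gM$ and $gM_\nu$, which are the components of $G^+ \times_G M$ and $G^+ \times_{H_\nu^+} M_\nu$. For each edge $gH_\nu$, identify the space of $gH_\nu^+$ with the subcomplex $gM_\nu$ of $gM$. Let $M^+$ be the resulting $G^+$-complex, and write $M_v$ for the space of a vertex $v \in \mathcal T$.

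Gluing two CAT($0$) cube complexes along convex subcomplexes produces a CAT($0$) cube complex in which both are convex \cite[Theorem~II.11.1]{BH}. Adding the vertices of $\mathcal T$ one at a time, we see that $M^+$ is CAT($0$) and that each $M_v$ embeds in it. For each vertex $x \in M^+$, the vertices $v$ with $x \in M_v$ span a subtree $\mathcal T_x$.

\medskip\noindent
\underline{\emph{Step 3:}} the action is geometric.

Fix a vertex $x \in M^+$. Call a central vertex $gG$ of $\mathcal T_x$ \emph{inner} if $x \in gK$. By (M2), a central vertex $v$ of $\mathcal T_x$ that is not inner has exactly one neighbour $w$ in $\mathcal T_x$, and every cube of $M_v$ at $x$ lies in $M_w$. By \eqref{eq:deep}, a peripheral vertex has at most one inner neighbour.

The central vertices in the interior of a path in $\mathcal T_x$ are not leaves, so they are inner. Consequently $\mathcal T_x$ has at most one inner vertex, and there are two cases.
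\begin{itemize}
\item There is an inner vertex $v$. Then all peripheral vertices of $\mathcal T_x$ are adjacent to $v$, so their spaces lie in $M_v$. The other central vertices are leaves, and hence every cube of $M^+$ at $x$ lies in $M_v$.
\item There is no inner vertex. Then $\mathcal T_x$ has a unique peripheral vertex $v$, and again every cube of $M^+$ at $x$ lies in $M_v$.
\end{itemize}
In both cases the stabiliser of $x$ fixes $v$. The stabiliser of $v$ acts properly on the locally finite complex $M_v$. Thus $M^+$ is locally finite and its vertex stabilisers are finite. Each vertex of $M^+$ is a translate of a vertex of $K$ or of some $M_\nu$, so there are finitely many orbits of vertices. Therefore $G^+$ acts geometrically on $M^+$.
\end{proof}

\part{Virtual retractions}\label{part:retract}

\section{Convex cocompact subgroups}\label{sec:convex}
The canonical retraction involves no choices, so it respects the symmetries of a special cover. This is what allows us to retract onto a subgroup that is not contained in the special subgroup.

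\begin{proposition}\label{prop:convex}
Let $G$ act geometrically and virtually specially on a CAT($0$) cube complex $X$. If $J \leqslant G$ acts cocompactly on a non-empty convex subcomplex $Y \subseteq X$, then $J \vr G$.
\end{proposition}

\begin{proof}
By \cite[Proposition~3.10]{HW}, there is $G_1 \lhd_f G$ acting freely on $X$ such that in $G_1 \backslash X$ no hyperplane self-intersects or self-osculates (directly or indirectly), and no two hyperplanes inter-osculate. Label each edge of $X$ by the $G_1$-orbit of its hyperplane. Call two labels \emph{adjacent} if they occur on consecutive sides of some square. Then distinct edges at a vertex have distinct labels, and two edges at a vertex span a square whenever their labels are adjacent. The group $G/G_1$ permutes the labels.

For each label $s$, define an involution $\sigma_s$ of $Y^{(0)}$ as follows. If $Y$ has an edge at $y$ labelled $s$ then $\sigma_s(y)$ is its other endpoint, and otherwise $\sigma_s(y)=y$.

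Suppose that $s$ and $t$ are adjacent. If $Y$ has edges at $y$ with both labels, they span a square, which lies in $Y$ by convexity. If $Y$ has an $s$-edge at $y$ but no $t$-edge, then it has no $t$-edge at $\sigma_s(y)$ either, for such an edge would give a square containing a $t$-edge at $y$. The remaining cases are symmetric or trivial, and in all cases $\sigma_s\sigma_t(y)=\sigma_t\sigma_s(y)$.

For $y \in Y^{(0)}$ and a path in $X$ from $x$ to $x'$ with labels $s_1,\dots,s_n$, put
\[
y*[x,x']=\sigma_{s_n} \cdots \sigma_{s_1}(y).
\]
This does not depend on the path, because $X$ is simply connected. For $h \in J$ we have $\sigma_{hs}(hy)=h\sigma_s(y)$. If $g^{-1}h \in G_1$ then $g$ and $h$ act on the labels in the same way, and so
\begin{equation}\label{eq:equiv}
(hy)*[gx,gx']=h(y*[x,x']) \quad \text{for all } h \in J \text{ and } g \in hG_1.
\end{equation}

Fix $o \in Y^{(0)}$ and define $f\colon X^{(0)} \to Y^{(0)}$ by $f(x)=o*[o,x]$. Then $f(x')=f(x)*[x,x']$ for all $x,x'$. Also $f$ is the identity on $Y^{(0)}$, as one sees by using paths in $Y$. Consider the set
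\[
\Lambda=\{(g,h) \in G \times J \mid g^{-1}h \in G_1 \text{ and } f(go)=ho\}.
\]
If $(g,h) \in \Lambda$ then, by \eqref{eq:equiv},
\[
f(gx)=(ho)*[go,gx]=hf(x) \quad \text{for all } x \in X^{(0)}.
\]
It follows that $\Lambda$ is a subgroup of $G \times J$. It contains $(h,h)$ for each $h \in J$. If $(1,h) \in \Lambda$ then $h \in G_1$ fixes $o$, so $h=1$. Hence $\Lambda$ is the graph of a retraction $K \to J$, for a subgroup $K \leqslant G$ containing $J$.

It remains to show that $K$ has finite index. Suppose that $g_1,g_2 \in G_1$ satisfy $f(g_2o)=hf(g_1o)$ for some $h \in J \cap G_1$, and put $g=g_2g_1^{-1}$. By \eqref{eq:equiv},
\[
f(go)=(hf(g_1o))*[gg_1o,go]=h(f(g_1o)*[g_1o,o])=ho,
\]
so $g_2 \in Kg_1$. Since $J \cap G_1$ has finitely many orbits on $Y^{(0)}$, finitely many cosets of $K$ cover $G_1$.
\end{proof}

\section{Full virtual joins}\label{sec:full}
In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:comm}.

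\begin{proposition}\label{prop:full}
Let $G$ be a finitely generated group hyperbolic relative to a finite collection of subgroups from $\V$. Then every finitely generated relatively quasiconvex subgroup $Q \leqslant G$ is a retract of a full relatively quasiconvex subgroup of $G$.
\end{proposition}

\begin{proof}
Say that a maximal parabolic subgroup $P$ is \emph{deficient} for $Q$ if $Q \cap P$ is infinite and has infinite index in $P$. By Theorem~\ref{thm:hruska}(b), the number $\kappa(Q)$ of $Q$-conjugacy classes of such subgroups is finite. We use induction on $\kappa(Q)$. If $\kappa(Q)=0$ then $Q$ is full.

Otherwise let $P$ be deficient for $Q$, put $S=Q \cap P$, and let $c$ be the constant from Theorem~\ref{thm:MP}. The subgroup $S$ is finitely generated, so by Theorem~\ref{thm:V} it is a retract of some $K_0 \leqslant_f P$. By Lemma~\ref{lem:vr}(c) it is separable in $P$. Hence there is $K \leqslant_f K_0$, containing $S$, which avoids the finitely many elements of $P \setminus S$ of word length less than $c$.

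By Theorem~\ref{thm:MP}, the finitely generated subgroup $J=\langle Q,K \rangle \cong Q *_S K$ is relatively quasiconvex. The retraction $K \to S$ and the identity map of $Q$ combine to give a retraction $J \to Q$. It is therefore enough to show that $\kappa(J)<\kappa(Q)$.

No $J$-conjugate of $P$ is deficient for $J$, because $K \leqslant_f P$. Suppose that $P'$ is deficient for $J$. After conjugating $P'$ by an element of $J$, we may assume that $J \cap P'$ lies in $K$ or in $Q$. In the first case $P \cap P'$ would be infinite, forcing $P'=P$, which is impossible. So $J \cap P'=Q \cap P'$, and $P'$ is deficient for $Q$. Thus each class counted by $\kappa(J)$ contains a class counted by $\kappa(Q)$, other than that of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (iii)$\Rightarrow$(ii) is Lemma~\ref{lem:vr}(b), and (ii)$\Rightarrow$(i) is Theorem~\ref{thm:hruska}(a). Finitely generated subgroups of groups in $\V$ are undistorted, by Theorem~\ref{thm:V}, so (i)$\Rightarrow$(ii) follows from Theorem~\ref{thm:hruska}(b).

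Now assume (ii), and let $G^+$ be the group from Theorem~\ref{thm:join}, acting geometrically on a CAT($0$) cube complex $M^+$. This action is virtually special by Theorem~\ref{thm:special}. Since $G$ is a retract of $G^+$, the subgroup $Q$ is undistorted in $G^+$, and hence relatively quasiconvex in $G^+$.

By Proposition~\ref{prop:full}, $Q$ is a retract of a full relatively quasiconvex subgroup $J \leqslant G^+$. By Theorem~\ref{thm:core}, $J$ acts cocompactly on a convex subcomplex of $M^+$, so $J \vr G^+$ by Proposition~\ref{prop:convex}. Lemma~\ref{lem:vr}(a) now gives $Q \vr G^+$, and then $Q \vr G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comm}]
Let $G \leqslant_f E$. By Dru\c{t}u's theorem \cite[Theorem~1.2 and Section~5]{Drutu}, applied to the inclusion $G \to E$, the group $E$ is hyperbolic relative to finitely many finitely generated subgroups, each lying in a finite neighbourhood of a coset of a peripheral subgroup of $G$. Each of them has a finite index subgroup contained in a conjugate of a peripheral subgroup of $G$, so it belongs to $\V$. Hence $E$ satisfies the hypotheses of Theorem~\ref{thm:main}.

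If $Q \leqslant E$ is finitely generated then $Q \cap G$ is a virtual retract of $G$, so it is undistorted in $G$. Therefore $Q$ is undistorted in $E$, and $Q \vr E$ by Theorem~\ref{thm:main}.
\end{proof}

\section{New examples of groups with (LR)}\label{sec:examples}
\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:comm}, it suffices in each case to find a finite index subgroup that is virtually cubulated, is hyperbolic relative to subgroups from $\V$, and has all its finitely generated subgroups relatively quasiconvex.

(i) A limit group is hyperbolic relative to finitely generated abelian subgroups \cite{Alib,Dahmani}, and its finitely generated subgroups are relatively quasiconvex \cite{Dahmani}. It is virtually compact special \cite[Chapter~18]{Wise}.

(ii) These groups have the required properties by assumption, with no peripheral subgroups.

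(iii) By \cite[Proposition~3.13]{ShW}, the group has a torsion-free finite index subgroup $G$. This subgroup is balanced, and it splits as a finite graph of finitely generated free groups with infinite cyclic edge groups. It is virtually compact special by \cite[Corollary~2.3]{MM}. It is shown in \cite[Section~21]{MM} that $G$ is hyperbolic relative to balanced generalised Baumslag--Solitar groups, and that all its finitely generated subgroups are relatively quasiconvex. Each of these peripheral subgroups is virtually $F \times \Z$, by \cite[Proposition~2.6]{Levitt}, so it belongs to $\V$.
\end{proof}

\begin{thebibliography}{CDW12}

\bibitem[Ali05]{Alib} E.~Alibegovi\'c, \emph{A combination theorem for relatively hyperbolic groups}, Bull. London Math. Soc. 37 (2005).

\bibitem[BW12]{BW} N.~Bergeron and D.~T. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. 134 (2012).

\bibitem[BH99]{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

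\bibitem[Che00]{Chepoi} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. 24 (2000).

\bibitem[CDW12]{CDW} E.~Chesebro, J.~DeBlois and H.~Wilton, \emph{Some virtually special hyperbolic 3-manifold groups}, Comment. Math. Helv. 87 (2012).

\bibitem[Dah03]{Dahmani} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003).

\bibitem[Dru09]{Drutu} C.~Dru\c{t}u, \emph{Relatively hyperbolic groups: geometry and quasi-isometric invariance}, Comment. Math. Helv. 84 (2009).

\bibitem[DS05]{DS} C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, Topology 44 (2005).

\bibitem[Fio24]{Fior} E.~Fioravanti, \emph{Coarse-median preserving automorphisms}, Geom. Topol. 28 (2024).

\bibitem[GR95]{GR} R.~Gitik and E.~Rips, \emph{On separability properties of groups}, Internat. J. Algebra Comput. 5 (1995).

\bibitem[GM22]{GM} D.~Groves and J.~F. Manning, \emph{Specializing virtually special groups}, Anal. Geom. Metr. Spaces 10 (2022).

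\bibitem[Hag14]{Hagen} M.~F. Hagen, \emph{Cocompactly cubulated crystallographic groups}, J. Lond. Math. Soc. (2) 90 (2014).

\bibitem[Hag08]{Haglund} F.~Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata 135 (2008).

\bibitem[HW08]{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008).

\bibitem[Hal49]{Hall} M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949).

\bibitem[Hru10]{Hruska} G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem[HW14]{HrW} G.~C. Hruska and D.~T. Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. 150 (2014).

\bibitem[Lev07]{Levitt} G.~Levitt, \emph{On the automorphism group of generalized Baumslag--Solitar groups}, Geom. Topol. 11 (2007).

\bibitem[LR08]{LR} D.~D. Long and A.~W. Reid, \emph{Subgroup separability and virtual retractions of groups}, Topology 47 (2008).

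\bibitem[MMP10]{MMP} J.~F. Manning and E.~Mart\'inez-Pedroza, \emph{Separation of relatively quasiconvex subgroups}, Pacific J. Math. 244 (2010).

\bibitem[MP09]{MP} E.~Mart\'inez-Pedroza, \emph{Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. 3 (2009).

\bibitem[Min21]{Min1} A.~Minasyan, \emph{Virtual retraction properties in groups}, Int. Math. Res. Not. IMRN (2021).

\bibitem[Min26]{Min2} A.~Minasyan, \emph{Property (LR) and an embedding theorem for virtually free groups}, arXiv:2603.17596.

\bibitem[MM22]{MM} A.~Minasyan and L.~Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, arXiv:2207.03362.

\bibitem[Mine]{Mineh} L.~Mineh, \emph{Product separability in central extensions}, arXiv preprint.

\bibitem[OR23]{OR} E.~Oreg\'on-Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. 27 (2023).

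\bibitem[SW15]{SW} M.~Sageev and D.~T. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem[Sco78]{Scott} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) 17 (1978).

\bibitem[She23]{Shep} S.~Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[SW22]{ShW} S.~Shepherd and D.~J. Woodhouse, \emph{Quasi-isometric rigidity for graphs of virtually free groups with two-ended edge groups}, J. Reine Angew. Math. 782 (2022).

\bibitem[Sis13]{Sisto} A.~Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. (2) 59 (2013).

\bibitem[Wil08]{Wilton} H.~Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct. Anal. 18 (2008).

\bibitem[Wis21]{Wise} D.~T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

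\bibitem[WW17]{WW} D.~T. Wise and D.~J. Woodhouse, \emph{A cubical flat torus theorem and the bounded packing property}, Israel J. Math. 217 (2017).

\end{thebibliography}

\end{document}
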